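\documentclass[12pt,a4paper,oneside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{typearea}
\usepackage{hyperref}

\newcommand{\Go}{G^{(0)}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[Amenability and comparison from growth]{Amenability and Comparison from Growth: Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{\'Etale groupoids, amenability, dynamical comparison, growth, greedy matching}
\subjclass[2020]{Primary: 22A22; Secondary: 37B05, 43A07}

\begin{document}

\begin{abstract}
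We give short, self-contained proofs of the two main theorems of Austad and B\"onicke on \'etale groupoids of slow growth. Topological amenability under subexponential growth is obtained from a small power of a Green function. Comparison is obtained from a greedy matching which uses short arrows first. The second argument proves more than was known: polynomial growth replaces uniform doubling, the compact unit space need not be metrizable, and the conclusion is $m$-comparison instead of weak $m$-comparison, with a smaller $m$.
\end{abstract}

\maketitle

\section{Introduction}

Counting the elements in a large ball reveals a good deal about a finitely generated group. If the count is subexponential, the group is amenable. If it is polynomial, the group is virtually nilpotent \cite{Gro81}, and its actions on compact metrizable spaces have weak $m$-comparison for some $m$ \cite{Nar22}. For an \'etale groupoid with a length function one counts in each source fibre instead. Austad and B\"onicke \cite{AB26} showed that amenability and comparison can still be deduced from such counts. The purpose of this article is to simplify the proofs of both of their theorems.

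The first result is \cite[Theorem~3.5]{AB26}.

\begin{introtheorem}[cf.\ Theorem \ref{thm:amenable}]\label{intro:A}
A locally compact Hausdorff \'etale groupoid is topologically amenable as soon as it carries a uniformly fibrewise coarse length function of subexponential growth.
\end{introtheorem}

The measurable counterpart is \cite[Proposition~3.2.32]{ADR00}. Renault derived Borel amenability from a growth condition \cite[Corollary~3.17]{Ren15}, and showed by a Hahn--Banach argument in a bidual that Borel amenability implies topological amenability in the $\sigma$-compact case; see also \cite{Kra26}. Compactly generated ample groupoids were treated by Nekrashevych \cite{Nek25}. The proof in \cite{AB26} normalises the weights $e^{-t\ell}$. Since $\ell$ need be neither continuous nor proper, it first passes to a $\sigma$-compact subgroupoid, compactifies the unit space, and constructs a new length function.

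We keep the idea of a slowly decaying weight, but take it to be a small power of $u=\varphi+\varphi*\varphi+\cdots$, where $\varphi\in C_c(G)^+$. This function is automatically continuous and vanishes at infinity, so no reduction and no duality argument is needed. The use of $-\log u$ in place of a length is familiar from the Green metric of a random walk \cite{BB07}.

The second result concerns comparison, which asks that an inequality between the invariant measures of two sets be realised by moving pieces of one set into the other \cite{Ker20,DZ23}. The terminology is recalled in Section \ref{sec:comparison}.

\begin{introtheorem}[cf.\ Theorem \ref{thm:comparison} and Corollary \ref{cor:doubling}]\label{intro:B}
Let $G$ be a locally compact Hausdorff \'etale groupoid with compact unit space. Let $\ell$ be a uniformly fibrewise coarse length function on $G$ which is comparison admissible with constant $\Lambda$. If $\ell$ has polynomial growth of degree at most $d$, then $G$ has $\lfloor(1+\Lambda)^d\rfloor$-comparison. In particular, if $\ell$ has uniformly bounded doubling with constant $C$, then $G$ has $\lfloor C^{\log_2(1+\Lambda)}\rfloor$-comparison.
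\end{introtheorem}

This contains \cite[Theorem~4.8]{AB26}, which assumes doubling and a metrizable unit space, and gives weak $(\lceil 4C^{\lceil\log_2(8\Lambda)\rceil}\rceil-1)$-comparison. That theorem extends the work of Naryshkin \cite{Nar22} on group actions. In dimension zero, stronger conclusions are known for actions of amenable groups \cite{GL26} and for minimal ample groupoids \cite{LMW26}. Those results rest on clopen matchings and do not cover general unit spaces.

As in \cite[Lemma~3.1]{Nar22} and \cite[Lemma~4.7]{AB26}, we match points greedily, and we count the competitors of an unmatched point by means of a map $\gamma\mapsto\eta^{-1}\gamma$. Those proofs fix one scale, chosen by density estimates, and carry an inequality between metric thickenings through every step of the algorithm. We make two changes. First, we run the algorithm on the given closed and open sets without thickening them, and choose open neighbourhoods only after it has stopped. Second, we run it through all scales in increasing order, as in the stable matching of point processes \cite{HPPS09}. If it never stops, a weighted average over a single fibre, in the manner of Patterson \cite{Pat76}, gives an invariant measure which violates the hypothesis. Thickenings, densities and doubling estimates thereby disappear.

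The same tools give the consequences for minimal groupoids drawn in \cite{AB26}, and the comparison statement no longer requires ampleness.

\begin{introcorollary}[cf.\ Corollary \ref{cor:minimal}]
A minimal groupoid satisfying the hypotheses of Theorem \ref{intro:B} has comparison. If it is also ample, and its unit space is metrizable without isolated points, then Matui's AH-conjecture holds for it.
\end{introcorollary}

The proofs of Theorems \ref{intro:A} and \ref{intro:B} use only general topology, the Riesz representation theorem, and the elementary facts listed in the next section.

\section{\texorpdfstring{\'Etale}{Etale} groupoids and their growth}

Throughout, $G$ is a nonempty locally compact Hausdorff \'etale groupoid; see \cite{SSW20} for background. We write $G_x=s^{-1}(x)$ and $G^x=r^{-1}(x)$ for $x\in\Go$. An open bisection $V$ induces a homeomorphism $\theta_V\colon s(V)\to r(V)$, given by $s(\eta)\mapsto r(\eta)$ for $\eta\in V$. For $f\in C_c(G)$, the fibre sum $\lambda^x(f)=\sum_{\gamma\in G^x}f(\gamma)$ is a bounded continuous function of $x$. The space $C_c(G)$ is closed under the convolution
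\[
(f*h)(\gamma)=\sum_{\alpha\in G^{r(\gamma)}}f(\alpha)h(\alpha^{-1}\gamma).
\]

\begin{definition}
A \emph{length function} is a map $\ell\colon G\to[0,\infty)$ which vanishes on $\Go$ and satisfies $\ell(\gamma^{-1})=\ell(\gamma)$ and $\ell(\gamma\eta)\le\ell(\gamma)+\ell(\eta)$. Put
\[
B_\ell(t)=\{\gamma\in G\mid\ell(\gamma)\le t\},\qquad
\gamma_\ell(t)=\sup_{x\in\Go}|B_\ell(t)\cap G_x|.
\]
We call $\ell$ \emph{uniformly fibrewise coarse} if it is bounded on compact sets and $\gamma_\ell(t)<\infty$ for all $t$. Such a length function has
\begin{itemize}
\item \emph{subexponential growth} if $\gamma_\ell(t)=O(e^{at})$ for every $a>0$;
\item \emph{polynomial growth of degree at most $d\in[0,\infty)$} if $\gamma_\ell(t)=O((1+t)^d)$;
\item \emph{uniformly bounded doubling with constant $C\ge1$} if $|B_\ell(2t)\cap G_x|\le C|B_\ell(t)\cap G_x|$ for all $t\ge0$ and $x\in\Go$.
\end{itemize}
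\end{definition}

No regularity of $\ell$ is assumed. By inversion, $\gamma_\ell(t)$ also bounds $|B_\ell(t)\cap G^x|$. Doubling gives $\gamma_\ell(2^j)\le C^j\gamma_\ell(1)$ for integers $j\ge0$, and hence polynomial growth of degree at most $\log_2C$.

\section{Amenability from subexponential growth}

As in \cite{AB26}, we work with Reiter's condition \cite[Proposition~2.2.13]{ADR00}.

\begin{definition}
The groupoid $G$ is \emph{topologically amenable} if for every compact $K\subseteq G$ and every $\varepsilon>0$ there is $a\in C_c(G)^+$ such that
\begin{enumerate}
\item $\lambda^x(a)\le1$ for all $x\in\Go$;
\item $\lambda^x(a)\ge1-\varepsilon$ for all $x\in K\cap\Go$;
\item $\sum_{\gamma\in G^{s(\alpha)}}|a(\alpha\gamma)-a(\gamma)|\le\varepsilon$ for all $\alpha\in K$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:amenable}
If $G$ has a uniformly fibrewise coarse length function $\ell$ of subexponential growth, then $G$ is topologically amenable.
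\end{theorem}

\begin{proof}
Let $K$ be compact and $0<\varepsilon\le1/4$. Enlarge $K$ so that $s(K)\subseteq K=K^{-1}$. Rescaling a bump function, we find $\varphi\in C_c(G)^+$ and $c>0$ with $\varphi\ge c$ on $K$ and $\lambda^x(\varphi)\le1/2$ for all $x$. Let $L>0$ bound $\ell$ on $\supp\varphi$. The convolution power $\varphi^{*k}$ is at most $2^{-k}$ and vanishes outside $B_\ell(kL)$. Hence
\[
u=\sum_{k\ge1}\varphi^{*k}
\]
lies in $C_0(G)^+$, and $u\le2^{-n}$ outside $B_\ell(nL)$. From $u=\varphi+\varphi*u$ we read off
\begin{equation}\label{eq:harnack}
u(\alpha)\ge c\quad\text{and}\quad u(\alpha\gamma)\ge c\,u(\gamma)
\qquad(\alpha\in K,\ \gamma\in G^{s(\alpha)}).
\end{equation}

Choose $t>0$ with $c^t\ge1-\varepsilon$. By subexponential growth there is $n$ such that $\delta=2^{-tn}$ satisfies $\delta\,\gamma_\ell(nL)\le1/4$. Put
\[
f=(u^t-\delta)_+\in C_c(G)^+,\qquad F(x)=\lambda^x(f),
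\]
where $z_+=\max\{z,0\}$. Then $f$ vanishes outside $B_\ell(nL)$. On $K$ we have $f\ge1-\varepsilon-\delta\ge1/2$, so $F\ge1/2$ on $K\cap\Go$.

Let $\alpha\in K$ and $x=s(\alpha)$. For $\gamma\in G^x$ with $f(\gamma)>0$, \eqref{eq:harnack} gives
\[
f(\gamma)-f(\alpha\gamma)\le u(\gamma)^t-u(\alpha\gamma)^t\le\varepsilon u(\gamma)^t=\varepsilon(f(\gamma)+\delta).
\]
There are at most $\gamma_\ell(nL)$ such arrows, so
\begin{equation}\label{eq:onesided}
\sum_{\gamma\in G^x}\bigl(f(\gamma)-f(\alpha\gamma)\bigr)_+\le\varepsilon\bigl(F(x)+\tfrac14\bigr)\le\tfrac32\varepsilon F(x).
\end{equation}

The function $a=f/\max\{F\circ r,1/2\}\in C_c(G)^+$ satisfies (1), and its fibre sums equal $1$ over $K\cap\Go$. The sum in (3) is the same for $\alpha$ and $\alpha^{-1}$, so to estimate it we may assume $F(r(\alpha))\le F(x)$. Then $a(\gamma)-a(\alpha\gamma)\le(f(\gamma)-f(\alpha\gamma))/F(x)$. Since both $a(\gamma)$ and $a(\alpha\gamma)$ sum to $1$ over $\gamma\in G^x$, \eqref{eq:onesided} yields
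\[
\sum_{\gamma\in G^x}|a(\gamma)-a(\alpha\gamma)|
=2\sum_{\gamma\in G^x}\bigl(a(\gamma)-a(\alpha\gamma)\bigr)_+\le3\varepsilon.
\]
As $\varepsilon$ can be arbitrarily small, $G$ is topologically amenable.
\end{proof}

\section{Polynomial growth and comparison}\label{sec:comparison}

From now on $X=\Go$ is compact. We identify the regular Borel probability measures on $X$ with the weak$^*$ compact state space of $C(X)$. By regularity and Urysohn's lemma, $\mu\mapsto\mu(A)$ is upper semicontinuous for closed $A$, and $\mu\mapsto\mu(B)$ is lower semicontinuous for open $B$. Let $M(G)$ be the compact set of those $\mu$ which are \emph{invariant}, meaning that $\mu(s(V))=\mu(r(V))$ for every open bisection $V$. The following notions are those of \cite{AB26}.

\begin{definition}
For $A,B\subseteq X$, write $A\precsim_mB$ if there are finitely many open bisections, each given a colour in $\{0,\dots,m\}$, such that their sources cover $A$, their ranges lie in $B$, and the ranges within each colour are pairwise disjoint.

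Suppose $M(G)\ne\emptyset$. Then $G$ has \emph{$m$-comparison} if $A\precsim_mB$ whenever $A$ is closed, $B$ is open, $A\subseteq r(GB)$, and $\mu(A)<\mu(B)$ for all $\mu\in M(G)$. The case $m=0$ is called \emph{comparison}. \emph{Weak $m$-comparison} asks for the same conclusion only when $\sup_{\mu\in M(G)}\mu(A)<\inf_{\mu\in M(G)}\mu(B)$.
\end{definition}

\begin{definition}
A uniformly fibrewise coarse length function $\ell$ is \emph{comparison admissible with constant $\Lambda\ge1$} if there is an integer $R_0\ge1$ such that, for each $R\ge R_0$, the ball $B_\ell(R)$ is covered by a finite family $\mathcal V_R$ of compact open bisections contained in $B_\ell(\Lambda R)$.
\end{definition}

We need two lemmas. The first produces invariant measures.

\begin{lemma}\label{lem:measure}
Let $\ell$ be uniformly fibrewise coarse, with polynomial growth of degree at most $d$. Fix $p>d$ and $x\in X$. For $T\ge1$, the measure
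\[
\sum_{\gamma\in G_x}(T+\ell(\gamma))^{-p}\,\delta_{r(\gamma)}
\]
is finite. If $\mu_T$ denotes its normalisation, then every weak$^*$ cluster point of $(\mu_T)$ as $T\to\infty$ is invariant. In particular, $M(G)\ne\emptyset$.
\end{lemma}

\begin{proof}
The arrows with $2^j\le1+\ell(\gamma)<2^{j+1}$ contribute $O(2^{j(d-p)})$ to the total mass, which is therefore finite.

Let $\mu$ be a cluster point, let $V$ be an open bisection, and let $h\in C_c(r(V))$ with $0\le h\le1$. Let $L$ bound $\ell$ on the compact set $V\cap r^{-1}(\supp h)$. Left multiplication by $V$ is a bijection from $G_x\cap r^{-1}(s(V))$ onto $G_x\cap r^{-1}(r(V))$. For arrows whose image has range in $\supp h$, it changes the length by at most $L$, and so changes the weight by a factor of at most $(1+L/T)^p$. Thus
\[
\mu_T(h)\le(1+L/T)^p\,\mu_T(h\circ\theta_V),
\]
where both functions are extended by zero to $X$. In the limit, $\mu(h)\le\mu(h\circ\theta_V)\le\mu(s(V))$. Taking the supremum over $h$ gives $\mu(r(V))\le\mu(s(V))$. The same inequality for $V^{-1}$ gives equality.
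\end{proof}

The second lemma describes the greedy matching. For a partially defined map $\theta$, we write $\theta(E)$ for the image of the part of $E$ on which $\theta$ is defined.

\begin{lemma}\label{lem:greedy}
Let $Y$ be a compact Hausdorff space, and let $\theta_1,\theta_2,\dots$ be homeomorphisms from clopen subsets of $X$ onto clopen subsets of $Y$. Given a closed set $A_0\subseteq X$ and an open set $B_0\subseteq Y$, define
\begin{equation}\label{eq:greedy}
A_n=A_{n-1}\setminus\theta_n^{-1}(B_{n-1}),\qquad
B_n=B_{n-1}\setminus\theta_n(A_{n-1}).
\end{equation}
\begin{enumerate}
\item Each $A_n$ is closed, each $B_n$ is open, and $\theta_n$ maps $A_{n-1}\setminus A_n$ bijectively onto $B_{n-1}\setminus B_n$.
\item If $W\subseteq X$ is open and contains $A_N$, there are pairwise disjoint open sets $O_1,\dots,O_N\subseteq B_0$ with $A_0\subseteq W\cup\bigcup_{n\le N}\theta_n^{-1}(O_n)$.
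\end{enumerate}
\end{lemma}

\begin{proof}
Inductively, $\theta_n^{-1}(B_{n-1})$ is open and $\theta_n(A_{n-1})$ is compact. Moreover, $\theta_n$ maps $A_{n-1}\cap\theta_n^{-1}(B_{n-1})$ onto $\theta_n(A_{n-1})\cap B_{n-1}$. This proves (1).

For (2), we choose $O_N,O_{N-1},\dots,O_1$ in this order, with pairwise disjoint closures, so that
\[
\overline{O_n}\subseteq B_{n-1}\qquad\text{and}\qquad
A_{n-1}\subseteq W\cup\bigcup_{n\le j\le N}\theta_j^{-1}(O_j).
\]
Suppose $O_j$ has been chosen for $n<j\le N$. The open set $W\cup\bigcup_{j>n}\theta_j^{-1}(O_j)$ contains $A_n$, so its complement $E$ in $A_{n-1}$ is a compact subset of $A_{n-1}\setminus A_n$. By (1), $\theta_n(E)$ is a compact subset of $B_{n-1}\setminus B_n$. As $\overline{O_j}\subseteq B_n$ for $j>n$, it lies in the open set $B_{n-1}\setminus\bigcup_{j>n}\overline{O_j}$. Let $O_n$ be an open neighbourhood of $\theta_n(E)$ whose closure also lies in this set.
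\end{proof}

We can now prove the second main result, in a quantitative form.

\begin{theorem}\label{thm:comparison}
Let $G$ have compact unit space, and let $\ell$ be a uniformly fibrewise coarse length function which is comparison admissible with constant $\Lambda$ and has polynomial growth of degree at most $d$. Let $p>d$, and let $m\ge0$ be an integer. If $A\subseteq X$ is closed, $B\subseteq X$ is open, and
\begin{equation}\label{eq:hyp}
(1+\Lambda)^p\mu(A)<(m+1)\mu(B)\qquad\text{for all }\mu\in M(G),
\end{equation}
then $A\precsim_mB$. In particular, $G$ has $\lfloor(1+\Lambda)^d\rfloor$-comparison.
\end{theorem}

\begin{proof}
Form a sequence $(V_n,k_n)_{n\ge1}$ by listing the finite sets $\mathcal V_R\times\{0,\dots,m\}$ one after another, for $R=R_0,R_0+1,\dots$. Let $Y=X\times\{0,\dots,m\}$, and define $\theta_n(y)=(\theta_{V_n}(y),k_n)$ for $y\in s(V_n)$. Since $V_n$ is compact and open, $\theta_n$ has clopen domain and range. Run \eqref{eq:greedy} with $A_0=A$ and $B_0=B\times\{0,\dots,m\}$.

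If some $A_N$ is empty, apply Lemma \ref{lem:greedy}(2) with $W=\emptyset$. The open bisections $\{\eta\in V_n\mid(r(\eta),k_n)\in O_n\}$ for $n\le N$, coloured by $k_n$, show that $A\precsim_mB$.

Otherwise, compactness gives a point $x\in\bigcap_nA_n$, and we derive a contradiction. We first construct an injection
\[
\Phi\colon\bigl(G_x\cap r^{-1}(B)\bigr)\times\{0,\dots,m\}\longrightarrow G_x\cap r^{-1}(A)
\]
such that
\begin{equation}\label{eq:stretch}
\ell(\Phi(\gamma,k))\le(1+\Lambda)\ell(\gamma)+\Lambda R_0.
\end{equation}
Given $(\gamma,k)$, put $R=R_0+\lfloor\ell(\gamma)\rfloor\ge\ell(\gamma)$. In the $R$-th block of the list there is an index $n$ with $\gamma\in V_n$ and $k_n=k$, and the bisections $V_1,\dots,V_n$ all lie in $B_\ell(\Lambda R)$. Since $x\in A_{n-1}$, the point $(r(\gamma),k)=\theta_n(x)$ of $B_0$ does not belong to $B_n$. It therefore lies in $B_{j-1}\setminus B_j$ for a unique $j\le n$. By Lemma \ref{lem:greedy}(1), $k_j=k$ and there is a unique $\eta\in V_j$ with
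\[
r(\eta)=r(\gamma),\qquad s(\eta)\in A_{j-1}\setminus A_j.
\]
Set $\Phi(\gamma,k)=\eta^{-1}\gamma$. Then \eqref{eq:stretch} holds because $\ell(\eta)\le\Lambda R$. To see that $\Phi$ is injective, note that the range $s(\eta)$ of $\Phi(\gamma,k)$ determines $j$, since the sets $A_{j-1}\setminus A_j$ are disjoint. It therefore determines $k=k_j$ and $\eta\in V_j$, and then $\gamma=\eta\,\Phi(\gamma,k)$.

For $T\ge R_0$, \eqref{eq:stretch} gives $T+\ell(\Phi(\gamma,k))\le(1+\Lambda)(T+\ell(\gamma))$, that is,
\[
(T+\ell(\gamma))^{-p}\le(1+\Lambda)^p\,\bigl(T+\ell(\Phi(\gamma,k))\bigr)^{-p}.
\]
Summing over $(\gamma,k)$ and using injectivity, we see that the measures of Lemma \ref{lem:measure} satisfy
\[
(m+1)\mu_T(B)\le(1+\Lambda)^p\mu_T(A).
\]
As $A$ is closed and $B$ is open, this inequality passes to a cluster point $\mu\in M(G)$, contradicting \eqref{eq:hyp}.

Finally, for $m=\lfloor(1+\Lambda)^d\rfloor$ we can choose $p>d$ with $(1+\Lambda)^p\le m+1$. Then $\mu(A)<\mu(B)$ for all $\mu\in M(G)$ implies \eqref{eq:hyp}. Since $M(G)\ne\emptyset$ by Lemma \ref{lem:measure}, $G$ has $m$-comparison.
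\end{proof}

\begin{corollary}\label{cor:doubling}
Let $G$ have compact unit space, and let $\ell$ be a uniformly fibrewise coarse length function which is comparison admissible with constant $\Lambda$ and has uniformly bounded doubling with constant $C$. Then $G$ has $\lfloor C^{\log_2(1+\Lambda)}\rfloor$-comparison. In particular, it has weak $(\lceil4C^{\lceil\log_2(8\Lambda)\rceil}\rceil-1)$-comparison.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:comparison} with $d=\log_2C$, and note that
\[
(1+\Lambda)^d=C^{\log_2(1+\Lambda)}\le C^{\lceil\log_2(8\Lambda)\rceil}\le\lceil4C^{\lceil\log_2(8\Lambda)\rceil}\rceil-1.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{intro:B}. We close with two applications.

\subsection{Minimal groupoids}

For a minimal groupoid one colour is enough. We use the known device of reserving a small part of $B$ for whatever the greedy matching leaves over; see \cite[Lemma~6.4]{DZ23}, \cite[Lemma~2.3]{Nar22}, \cite[Proposition~3.10]{ABBL23} and \cite[Section~4]{AB26}.

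\begin{corollary}\label{cor:minimal}
Let $G$ and $\ell$ be as in Theorem \ref{thm:comparison}, with $G$ minimal. Then $G$ has comparison. If moreover $G$ is ample and $X$ is metrizable, then the type semigroup of $G$ is almost unperforated. If in addition $X$ has no isolated points, then Matui's AH-conjecture holds for $G$.
\end{corollary}

\begin{proof}
Let $A$ be closed and $B$ open, with $\mu(A)<\mu(B)$ for all $\mu\in M(G)$. If $X$ is finite, then $G$ is discrete and transitive and $|A|<|B|$, so $A\precsim_0B$. Suppose $X$ is infinite. By minimality every orbit is infinite, so invariant measures have no atoms. They also have full support, since finitely many translates of any nonempty open set cover $X$.

We shall use the following observation twice. Let $(F_i)$ be a downward directed family of closed sets, and let $h$ be a lower semicontinuous function on $M(G)$ with $\mu(\bigcap_iF_i)<h(\mu)$ for all $\mu$. Then a single $i$ satisfies $\mu(F_i)<h(\mu)$ for all $\mu$. Indeed, by regularity the sets $\{\mu\mid\mu(F_i)<h(\mu)\}$ form a directed open cover of the compact space $M(G)$.

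Apply this to the closed neighbourhoods of a point of $B$, with $h(\mu)=\mu(B)-\mu(A)$. We obtain a closed set $F\subseteq B$, with nonempty interior $U$, such that $\mu(A)<\mu(B\setminus F)$ for all $\mu\in M(G)$. Run \eqref{eq:greedy} with $Y=X$, $A_0=A$, $B_0=B\setminus F$ and $\theta_n=\theta_{V_n}$, where the compact open bisections $V_n$ cover $G$. Put $A_\infty=\bigcap_nA_n$ and $B_\infty=\bigcap_nB_n$.

By regularity, each $\mu\in M(G)$ is preserved by $\theta_n$ on Borel sets. Lemma \ref{lem:greedy}(1) shows that $\mu(B_n)-\mu(A_n)$ is independent of $n$, so
\begin{equation}\label{eq:leftover}
\mu(A_\infty)<\mu(B_\infty)\qquad\text{for all }\mu\in M(G).
\end{equation}
The set $Z=r(GA_\infty)=\bigcup_n\theta_n(A_\infty)$ is invariant and Borel, and it misses $B_\infty$ by \eqref{eq:greedy}. If $\mu(Z)>0$, the normalised restriction of $\mu$ to $Z$ would belong to $M(G)$ and violate \eqref{eq:leftover}. Hence $\mu(A_\infty)=0$ for all $\mu\in M(G)$.

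Fix $p>d$. The observation now gives $N$ with $(1+\Lambda)^p\mu(A_N)<\mu(U)$ for all $\mu\in M(G)$, so $A_N\precsim_0U$ by Theorem \ref{thm:comparison}. Let $W$ be the union of the sources of bisections witnessing this. Lemma \ref{lem:greedy}(2) gives $A\setminus W\precsim_0B\setminus F$. Together, the two families of bisections show that $A\precsim_0B$.

If $X$ is metrizable, then $G=\bigcup_nV_n$ is second countable. For second countable minimal ample groupoids, comparison is equivalent to almost unperforation of the type semigroup \cite[Theorem~A]{ABBL23}. Finally, the AH-conjecture holds for minimal ample groupoids with comparison whose unit space has no isolated points \cite[Corollary~E]{Li25}.
\end{proof}

\subsection{Partial actions}

In \cite[Section~4.1]{AB26}, doubling is verified for semi-saturated partial actions of $\mathbb Z^d$, and a partial Bernoulli action shows that it can fail for the word length without semi-saturation. Polynomial growth, on the other hand, always passes from the group to the groupoid.

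\begin{corollary}
Let $\Gamma$ be a finitely generated group of polynomial growth of degree at most $d$, acting partially, with clopen domains, on a nonempty compact Hausdorff space $X$. Then $X\rtimes\Gamma$ has $\lfloor2^d\rfloor$-comparison. If the partial action is minimal, then $X\rtimes\Gamma$ has comparison.
\end{corollary}

\begin{proof}
The arrows labelled by a fixed $g\in\Gamma$ form a compact open bisection, and we give them the word length of $g$. The resulting length function is uniformly fibrewise coarse and grows no faster than $\Gamma$. Each ball is a finite union of these bisections, so we may take $\Lambda=1$. Now apply Theorem \ref{thm:comparison} and Corollary \ref{cor:minimal}.
\end{proof}

\end{document}
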